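\documentclass[amsmath,amssymb,prd]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Maximum compactness of well behaved charged stars in the Kuchowicz spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract: }The charged anisotropic Kuchowicz solution of Singh, Rahaman, Pradhan and Pant, with $e^\nu=Be^{Cr^2}$, was reported to be well behaved for $X=Cr_b^2\le0.6$ and compactness $u=M/r_b\le0.338$. We more than double this compactness and show that little further gain is possible in this spacetime. An anisotropic family, rational in $r^2$, is well behaved for $0<X\le1$ and realizes every $u<1/2$. A second rational solution is well behaved at $X=3$ with $u=57/79\simeq0.72$, and well behaved anisotropic stars come arbitrarily close to this value. Conversely, every well behaved Kuchowicz star has $X<4$ and $u<116/151\simeq0.77$, whatever its charge and anisotropy profiles. If the electric intensity is not required to be monotonic, the first family meets all the other conditions for every $X>0$ and covers the whole possible range $0<u<1$. Finally, with a different redshift potential, well behaved stars exist for every $0<u<1$, and the isotropic ones are linearly stable under radial pulsations. All inequalities are proved analytically.
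\end{abstract}

\maketitle

\section*{1. Introduction}

Many static spherical solutions of Einstein's equations are known, but few of them pass elementary physical tests \cite{dl}. A solution is usually called well behaved when it is regular and causal, obeys the energy conditions, and has density, pressures and sound speeds that fall towards the surface. The anisotropy and the electric intensity are also required to rise outward \cite{lists}. It is natural to ask how compact such a star can be.

For a neutral perfect fluid of non-increasing density, Buchdahl \cite{buch} proved that $u=M/r_b<4/9$. Andr\'easson \cite{and} obtained a sharp bound for charged matter, which allows $u\to1$ as the charge becomes extremal. Pressureless Majumdar--Papapetrou dust \cite{mp} does approach this limit \cite{bw,mh}. Lemos and Zanchin \cite{lz} reached it with pressure and subluminal sound speed in Guilfoyle's solution, but in that limit the sound speed is larger at the surface than at the center. Radial stability near the limit was studied numerically by Anninos and Rothman \cite{ar}, and by Masa et al. \cite{mlz}, who took the adiabatic index to be a free constant.

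The potential $e^\nu=Be^{Cr^2}$ of Kuchowicz \cite{kuc} is widely used in stellar modelling, for instance in the charged models of \cite{kb,mt}. Singh et al. \cite{src} combined it with an anisotropy and a squared electric intensity both proportional to $r^2/(1+Cr^2)$. From graphs and tables they found their solution well behaved for $X=Cr_b^2\le0.6$ and $u\le0.338$. Analytic proofs of such ranges are uncommon. Santana et al. \cite{san} recently gave one, by polynomial certificates, for a weakly charged family with the Tolman IV potential.

In this paper we prescribe the pressures instead of the charge, and treat the star as a deformation of extremal dust. Let $u_*$ be the supremum of $u$ over all well behaved charged anisotropic Kuchowicz stars. Our main result is
\begin{equation}
\frac{57}{79}\le u_*\le\frac{116}{151}. \label{main}
\end{equation}
The lower bound comes from an explicit solution, and the upper bound holds for arbitrary charge and anisotropy. We also show that every $u<1$ becomes attainable if either the monotonicity of the electric intensity or the Kuchowicz form of $e^\nu$ is given up.

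\section*{2. Basic field equations}

We take $G=c=1$ and
\begin{equation}
ds^2=-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega^2 .
\end{equation}
With a constant $C>0$, put $x=Cr^2$, $X=Cr_b^2$, $y=e^{-\lambda}$ and $\phi=x\dot\nu$. A dot means $d/dx$, a prime means $d/dr$, and the subscript $b$ marks boundary values. Let $E=q/r^2$ and $\Delta=8\pi(p_t-p_r)$, and define
\begin{equation}
D=\frac{8\pi\rho}{C},\qquad P=\frac{8\pi p_r}{C},\qquad T=\frac{8\pi p_t}{C},\qquad \epsilon=\frac{E^2}{C}.
\end{equation}
The Einstein--Maxwell equations are
\begin{equation}
D+\epsilon=\frac{1-y}{x}-2\dot y,\qquad
P-\epsilon=\frac{(1+2\phi)y-1}{x},\qquad
T+\epsilon=\Big(2\dot\phi+\frac{\phi^2}{x}\Big)y+(1+\phi)\dot y, \label{fe}
\end{equation}
with charge density $\sigma=\sqrt y\,q'/4\pi r^2$.

For given $\nu$ these equations are linear, a fact on which the known generating algorithms rest \cite{gen}. We use it by writing
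\begin{equation}
y=\frac{1+xH}{(1+\phi)^2}. \label{y}
\end{equation}
Then (\ref{fe}) is equivalent to
\begin{equation}
P+T=H+\frac{H+x\dot H}{1+\phi},\qquad
\epsilon=P+\frac{\phi^2/x-(1+2\phi)H}{(1+\phi)^2},\qquad
D+P=2(y\dot\nu-\dot y). \label{sys}
\end{equation}
The first equation has exactly one solution that is regular at the center,
\begin{equation}
H(x)=\frac{e^{-\nu(x)}}{x^2}\int_0^x \bar x\,(1+\phi)\,e^{\nu}\,(P+T)\,d\bar x . \label{H}
\end{equation}
Hence $\nu$ and the two pressures determine everything else. The case $H=P=T=0$ is extremal dust.

We call a star {\it well behaved} if the following conditions hold. They are collected from \cite{dl,lists,src}, and monotonicity need not be strict unless stated.
\begin{itemize}
\item[(i)] The functions $\nu,y,D,P,T,\epsilon$ are smooth on $0\le x\le X$, with $y>0$, $\epsilon\ge0$, $y(0)=1$ and $E(0)=\Delta(0)=0$. The charge density is finite and non-negative.
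\item[(ii)] $\rho$, $p_r$ and $p_t$ are positive for $r<r_b$, $p_r(r_b)=0$, and $\dot\rho<0$.
\item[(iii)] $\rho\ge p_r+2p_t$.
\item[(iv)] $0\le v_t^2\le v_r^2<1$, where $v_r^2=dp_r/d\rho$ and $v_t^2=dp_t/d\rho$.
\item[(v)] $v_r^2$, $v_t^2$, $p_r/\rho$, $p_t/\rho$ and the redshift decrease outward.
\item[(vi)] $\Gamma=(\rho+p_r)v_r^2/p_r>4/3$ for $r<r_b$.
\item[(vii)] $E$ increases outward.
\end{itemize}
By (ii) and (iv), both pressures decrease and $\Delta$ increases outward.

\section*{3. Anisotropic charged Kuchowicz spacetime}

Until the end of Sec.~8 we take $e^\nu=Be^x$, so that $\phi=x$. Equations (\ref{y})--(\ref{H}) then contain every regular solution with this potential. We select two in which $H$ is rational. Both can be checked by substitution in (\ref{sys}).

{\it Model I.} Let $\tau=1/(1+x)$, and choose constants
\begin{equation}
0<\eta\le\tfrac1{12},\qquad 0<b\le\tfrac1{12},\qquad 0\le\alpha\le b,\qquad \beta=2b-\alpha . \label{range}
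\end{equation}
With $F=\tau^5(1-4\tau+5\tau^2)$, the solution is
\begin{eqnarray}
H&=&2\eta\tau^5-\beta(1-\tau),\qquad y=\tau^2+\tau(1-\tau)H,\\
P&=&\eta F-b(1-\tau^3),\qquad T=P+\alpha(1-\tau^3),\\
W\equiv D+P&=&2\tau^2+4\tau^3+4\eta(\tau^6+5\tau^7-7\tau^8)-2\beta(\tau-\tau^2-3\tau^3+3\tau^4),\\
\epsilon&=&\tau(1-\tau)Z,\qquad Z=1+\eta\tau^4(1-7\tau)-b\Big(\frac1\tau-3+3\tau\Big)-\alpha(2-\tau).
\end{eqnarray}
Here $\alpha$ is the anisotropy parameter. Note that $\tau$ decreases outward from the value $1$ at the center. A subscript $\tau$ will mean $d/d\tau$.

{\it Model II.} Let $s=1+x$ and $X=3$, so that $1\le s\le4$. The solution is
\begin{eqnarray}
1580\,H&=&2668-1204s+90s^2+24s^3-3s^4,\\
1580\,y&=&-\frac{1088}{s^2}+\frac{3872}{s}-1294+66s+27s^2-3s^3,\\
3160\,P=3160\,T&=&\frac{(4-s)^2\,\Theta}{s},\qquad \Theta=242+126s-15s^2-3s^3, \label{P2}\\
3160\,D&=&-\frac{8704}{s^3}+\frac{11136}{s^2}+\frac{11616}{s}-5520+1054s-54s^2-21s^3+3s^4,\\
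3160\,\epsilon&=&\frac{2176}{s^2}-\frac{6048}{s}+5076-1318s+96s^2+21s^3-3s^4 .
\end{eqnarray}
This model is isotropic. Anisotropy is added to it in Sec.~8.4.

\section*{4. Non-singular and monotonic nature of the solutions}

In both models the redshift $e^{-x/2}/\sqrt B-1$ decreases outward. We now examine the matter variables.

\subsection*{4.1. \it Model I}

The three quadratics in
\begin{equation}
F_\tau=\tau^4(5-24\tau+35\tau^2),\quad
\Big(\frac{F_\tau}{\tau^2}\Big)_\tau=\tau(10-72\tau+140\tau^2),\quad
4\tau F_\tau-15F=\tau^5(5-36\tau+65\tau^2) \label{F}
\end{equation}
have negative discriminants, so all three expressions are positive. Thus $P$ rises from $-b$ at $\tau=0$ to $2\eta$ at $\tau=1$. Its single zero $\tau_b=1/(1+X)$ is the surface. Inside the star $T\ge P>0$, so $H>0$ by (\ref{H}) and $y>0$ by (\ref{y}). Since $1-4\tau+5\tau^2\le1+\tau+\tau^2$, the inequality $P\ge0$ also gives
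\begin{equation}
b(1-\tau)\le\eta\tau^5\qquad(\tau_b\le\tau\le1). \label{key}
\end{equation}

{\it Electric field.} Using $\alpha\le b$ and (\ref{key}), we get
\begin{eqnarray}
Z&\ge&1+\eta\tau^4-7\eta\tau^5-\frac{b(1-\tau)}{\tau}-2b\tau\ \ge\ 1-7\eta-2b\ \ge\ \frac14,\\
Z_\tau&\le&\eta\tau^3(4-35\tau)+\frac{b(1-\tau^2)}{\tau^2}\ \le\ \eta\tau^3(5-34\tau). \label{Zt}
\end{eqnarray}
Hence $\epsilon/x=\tau^2Z>0$, so $E$ is real and $\sigma$ is finite. Also $Cq^2=(1-\tau)^3Z/\tau$ increases outward, because $(1+2\tau)Z\ge1/4>5\eta/4\ge\tau(1-\tau)Z_\tau$. Therefore $\sigma>0$.

For $\tau\ge1/2$, both $\tau(1-\tau)$ and $Z$ decrease with $\tau$, by (\ref{Zt}). Condition (vii) therefore holds whenever $X\le1$.

{\it Density.} Differentiation gives
\begin{equation}
\tau^2\Big(\frac{W_\tau}{\tau^2}\Big)_\tau=-4+8\eta\tau^4(9+70\tau-140\tau^2)+\frac{4\beta(1-\tau)}{\tau}-24\beta\tau^2 .
\end{equation}
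The quadratic is below $18$, and is negative for $\tau\ge2/3$, so the second term is below $29\eta$. The third is at most $8\eta$ by (\ref{key}). As $37\eta<4$, the function $W_\tau/\tau^2$ decreases with $\tau$. On the other hand, by (\ref{F}),
\begin{equation}
\frac{P_\tau}{\tau^2}=\frac{\eta F_\tau}{\tau^2}+3b,\qquad
\frac{T_\tau}{\tau^2}=\frac{\eta F_\tau}{\tau^2}+3(b-\alpha) \label{PT}
\end{equation}
are positive and increase with $\tau$. So $D_\tau/\tau^2$ decreases with $\tau$, and
\begin{equation}
\frac{D_\tau-P_\tau}{\tau^2}\ge\big[D_\tau-P_\tau\big]_{\tau=1}=16-92\eta-4\beta-6b>0. \label{caus}
\end{equation}
In particular $\dot\rho<0$.

{\it Pressure--density ratios.} We have
\begin{equation}
11D-4\tau D_\tau=\tau^2\Big[6-4\tau+9\eta\tau^3+\eta\tau^4(588\tau^2-255\tau-104)\Big]
+b(11+\tau^3)-2\beta(7\tau-3\tau^2+3\tau^3-15\tau^4).
\end{equation}
The quadratic exceeds $-132$ and is positive for $\tau\ge0.7$. For $\tau\le0.7$ we have $132\eta\tau^4<3<6-4\tau$, so the square bracket is always positive. The last parenthesis is at most $7\tau-15\tau^4<21/8$, and $2\beta\le4b$, so the last two terms have a positive sum. Hence $11D>4\tau D_\tau>0$. Combining this with (\ref{F}), (\ref{PT}) and $P\le T\le\eta F$, we find inside the star
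\begin{equation}
\frac{\tau D_\tau}{D}<\frac{11}{4},\qquad \frac{\tau P_\tau}{P}\ge\frac{\tau T_\tau}{T}>\frac{15}{4}. \label{log1}
\end{equation}
Thus $p_r/\rho$ and $p_t/\rho$ decrease outward.

\subsection*{4.2. \it Model II}

The cubic $\Theta$ is concave on $1\le s\le4$, with end values $350$ and $314$. Hence $\Theta\ge314$ and $P>0$ inside the star, and so $H>0$ and $y>0$.

{\it Electric field.} We have $\epsilon(0)=0$ and, with $k=x-2$,
\begin{equation}
3160\,s^3\dot\epsilon=(3-x)\big(319-464k+472k^2+648k^3+165k^4+12k^5\big). \label{E2}
\end{equation}
For $k\ge0$ the quintic is positive, since $319-464k+472k^2$ has no real zero. For $-2\le k\le0$, use $12k^5\ge-24k^4$ and $472+648k+141k^2\ge-260$. The quintic is then at least $319-464k-260k^2\ge207$. So $\dot\epsilon>0$ for $x<3$. This proves (vii), and shows that $\sigma$ is finite and positive.

{\it Pressure and density.} With $m=x-1\in[-1,2]$, we find
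\begin{eqnarray}
3160\,s^3(8\ddot P+9\dot P)&=&752-1944m+m^2A_1, \label{cP}\\
-3160\,s^5(8\ddot D+9\dot D)&=&50112+248160m+m^2A_2, \label{cD}
\end{eqnarray}
where
\begin{eqnarray*}
A_1&=&31068+7002m-2934m^2-1341m^3-108m^4,\\
A_2&=&421248+39168m-10260m^2-9810m^3-6210m^4-1449m^5-108m^6 .
\end{eqnarray*}
On each of $[-1,0]$ and $[0,2]$, discard the positive non-constant terms and bound the negative ones by their end values. This gives $A_1>6000$ on both intervals, $A_2>360000$ on $[-1,0]$, and $A_2>0$ on $[0,2]$. Since
\[
1944^2<4\cdot752\cdot6000,\qquad 248160^2<4\cdot50112\cdot360000,
\]
both (\ref{cP}) and (\ref{cD}) are positive. Equivalently,
\begin{equation}
\frac{d}{dx}\big(-\dot Pe^{9x/8}\big)<0,\qquad \frac{d}{dx}\big(-\dot De^{9x/8}\big)>0\qquad(0\le x\le3). \label{mono}
\end{equation}
As $\dot P(3)=0$ and $\dot D(0)=-6881/3160$, it follows that $\dot P<0$ for $x<3$ and $\dot D<0$ everywhere.

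The same two inequalities say that $8\dot P+9P$ increases to its surface value $0$, and that $8\dot D+9D$ decreases to its surface value $1760/3160$. Hence $D>0$ and
\begin{equation}
\frac{|\dot D|}{D}<\frac98\quad(x\le3),\qquad \frac{|\dot P|}{P}>\frac98\quad(x<3). \label{log2}
\end{equation}
So the pressure--density ratio decreases outward.

\section*{5. Boundary conditions and determination of constants}

Matching to the Reissner--Nordstr\"om exterior of mass $M$ and charge $Q=q(r_b)$ requires
\begin{equation}
P(X)=0,\qquad e^{\nu_b}=y_b=1-2u+\frac{Q^2}{r_b^2},\qquad \frac{Q^2}{r_b^2}=X\epsilon_b .
\end{equation}
For any potential $\nu$, Eqs.~(\ref{y}) and (\ref{sys}) then give
\begin{equation}
u=\frac{\phi_b-XH_b}{1+\phi_b},\qquad \frac{M^2-Q^2}{r_b^2}=Xy_bH_b . \label{u}
\end{equation}
Positive density gives $M>0$, decreasing redshift gives $\phi\ge0$, and positive pressures give $H_b>0$. Therefore $|Q|<M<r_b$. Since $y_b>0$, the surface lies outside $M+\sqrt{M^2-Q^2}$. In particular, $0<u<1$ is the largest range that any well behaved stars can cover.

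For the Kuchowicz potential, $B=y_be^{-X}$. The surface density fixes the scale through $8\pi\rho_br_b^2=XD_b$. In Model I the constant $b$ may be traded for $X$ by
\begin{equation}
b=\frac{\eta F(\tau_b)}{1-\tau_b^3}. \label{b}
\end{equation}
Every $X>0$ is thus compatible with (\ref{range}) for small enough $\eta$. In Model II,
\begin{equation}
H_b=\frac3{79},\qquad y_b=\frac{11}{158},\qquad \frac{Q^2}{r_b^2}=\frac{81}{158},\qquad 8\pi\rho_br_b^2=\frac{54}{79},\qquad u=\frac{57}{79}. \label{val}
\end{equation}

\section*{6. Mass-radius relation and compactness parameter}

\subsection*{6.1. \it Arbitrary electric intensity}

By (\ref{u}), every Kuchowicz star with positive pressures obeys
\begin{equation}
u=\frac{X(1-H_b)}{1+X}<\frac{X}{1+X}. \label{bound0}
\end{equation}
In Model I we have $0<H_b<2\eta$. So $u\to X/(1+X)$ as $\eta\to0$, uniformly on compact intervals of $X$, and (\ref{bound0}) is sharp for each $X$. At fixed $\eta$ and $\alpha/b$, $u$ is continuous in $X$. Model I therefore takes every value in $0<u<1$, and it takes every value in $0<u<1/2$ with $X\le1$.

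\subsection*{6.2. \it Increasing electric intensity}

Now consider any well behaved Kuchowicz star. Put
\[
w=\frac{1-H}{(1+x)^2},\qquad S=T-P+2\epsilon .
\]
Then $u=X(1+X)w_b$, and $S$ increases outward by (iv) and (vii). Equations (\ref{sys}) give
\begin{equation}
\dot w+w=\frac1{(1+x)^2}-\frac{S}{x(1+x)},\qquad P-\epsilon=\frac1{1+x}-(1+2x)w, \label{w}
\end{equation}
\begin{equation}
\frac{D-P-2T}{2}=x(2+x)\dot w+(1+x)(3+x)w-\frac{x(2+x)}{(1+x)^2}=(3+2x)w-\frac{2+x}{1+x}\,S. \label{tr}
\end{equation}
The function $P-\epsilon$ decreases outward. By (\ref{w}), this means
\begin{equation}
(2x-1)w+\frac{1+2x}{x(1+x)}\,S\le\frac2{1+x}. \label{grad}
\end{equation}
At the surface $S_b\ge2\epsilon_b=2(1+2X)w_b-2/(1+X)$. Inserting this in (\ref{grad}), we obtain
\begin{equation}
u\le U(X)\equiv\frac{2X(X^2+3X+1)}{2X^3+9X^2+7X+2}. \label{U}
\end{equation}
Since $U(3)=57/79$, Model II attains this bound. The function $U$ is increasing, because
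\[
\frac{U}{1-U}=\frac{2X}{3X+2}\Big(X+2-\frac1{X+1}\Big).
\]

We next prove that $X<4$. Suppose that $X\ge4$, and write $w_0=w(4)$ and $S_0=S(4)$. At $x=4$, inequality (\ref{grad}) and condition (iii) read
\begin{equation}
7w_0+\frac9{20}S_0\le\frac25,\qquad 11w_0\ge\frac65S_0 . \label{four}
\end{equation}
Together they imply $S_0\le88/267<1/3$. We shall contradict the first of them by integrating outward from the center.

On $0\le x\le1$ we compare $w$ with $\ell=x/[3(1+x)^2]$. With $\ell$ in place of $w$, the middle expression in (\ref{tr}) equals
\[
-\frac{x(1+3x-x^2-x^3)}{3(1+x)^3}\le0 ,
\]
whereas for $w$ it is non-negative by (iii). Hence $x^{3/2}(2+x)^{1/2}e^x(w-\ell)$ is non-decreasing. It vanishes at the center, so $w(1)\ge\ell(1)=1/12$.

On $1\le x\le4$ we have $S\le S_0$. With $\xi=4-x$, Eq.~(\ref{w}) gives
\begin{equation}
\dot w+w\ \ge\ \frac{2x-1}{3x(1+x)^2}+\frac{1/3-S_0}{x(1+x)}
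\ \ge\ \frac{23+8\xi+3\xi^2}{1000}+\Big(\frac13-S_0\Big)\frac{20+9\xi}{400}. \label{low}
\end{equation}
In the second term, the convex function $1/[x(1+x)]$ has been replaced by its tangent at $x=4$. For the first term we have used the identity
\[
1000(2x-1)-3x(1+x)^2(23+8\xi+3\xi^2)=100+4\xi+3\xi(\xi-1)(3-\xi)(22\xi-9-3\xi^2).
\]
Its last term is non-negative for $1\le\xi\le3$ and exceeds $-23$ for $0\le\xi\le1$.

Multiply (\ref{low}) by $e^{x-4}$ and integrate from $1$ to $4$. Since $e^{-3}<1/20$,
\begin{equation}
w_0\ \ge\ \frac{e^{-3}}{12}+\frac{37-106e^{-3}}{1000}+\Big(\frac13-S_0\Big)\frac{29-56e^{-3}}{400}
\ >\ \frac1{28}+\frac9{140}\Big(\frac13-S_0\Big).
\end{equation}
This says that $7w_0+\frac9{20}S_0>\frac25$, which contradicts (\ref{four}). Every well behaved Kuchowicz star therefore satisfies
\begin{equation}
X<4,\qquad u<U(4)=\frac{116}{151}. \label{upper}
\end{equation}

\section*{7. Energy conditions}

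For non-negative pressures, condition (iii) implies the null, weak, strong and dominant energy conditions for the fluid. The Maxwell field satisfies them separately. Condition (iii) also implies the slightly weaker trace inequality tested in \cite{src}, where an electric term is added to $\rho$.

For Model I,
\begin{equation}
D-P-2T=2\tau^2+4\tau^3-4\eta\tau^5(1-5\tau+7\tau^3)+2\beta(1-\tau)(1+\tau^2+3\tau^3)\ge(6-32\eta)\tau^3>0 .
\end{equation}
For Model II, the ratio $P/D$ decreases from its central value $105/317<1/3$. Thus (iii) holds strictly in both models.

\section*{8. Stability of the models and equilibrium}

\subsection*{8.1. \it Equilibrium under various forces}

By the Bianchi identity, every solution of (\ref{fe}) satisfies
\begin{equation}
-\frac{\nu'}2(\rho+p_r)-p_r'+\frac2r(p_t-p_r)+\sigma Ee^{\lambda/2}=0. \label{tov}
\end{equation}
The gravitational, hydrostatic, anisotropic and electric forces therefore balance exactly.

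\subsection*{8.2. \it Causality and stability condition}

In Model I, (\ref{PT}) and (\ref{caus}) give $0<v_t^2\le v_r^2<1$. Each squared speed is a positive increasing function of $\tau$, taken from (\ref{PT}), divided by the positive decreasing function $D_\tau/\tau^2$. Both speeds therefore fall outward.

In Model II, (\ref{mono}) shows that $v_r^2=v_t^2=\dot P/\dot D$ has a strictly negative derivative on $0\le x\le3$. It falls from $4467/6881\simeq0.65$ at the center to zero at the surface.

This completes the proof of (iv) and (v). Condition (iv) contains the cracking criterion $-1\le v_t^2-v_r^2\le0$ of Abreu et al. \cite{abr}.

\subsection*{8.3. \it Adiabatic index and stability condition}

The adiabatic index can be written as
\begin{equation}
\Gamma=v_r^2+\frac{|\dot P|/P}{|\dot D|/D}. \label{G}
\end{equation}
For Model I, (\ref{log1}) gives $\Gamma>15/11>4/3$.

For Model II we split the interval at $x=5/4$. There $3160|\dot P|>879$ and $3160|\dot D|<2603$. So $v_r^2>1/3$ for $x\le5/4$, and (\ref{log2}) gives $\Gamma>4/3$. For $x\ge5/4$ we have $d\Theta/ds<13$, and (\ref{P2}) gives
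\begin{equation}
\frac{|\dot P|}{P}=\frac1s+\frac2{4-s}-\frac1\Theta\frac{d\Theta}{ds}>\frac{100}{63}-\frac{13}{314}>\frac32 . \label{outer}
\end{equation}
With (\ref{log2}), this yields $\Gamma>\frac32\cdot\frac89=\frac43$.

Hence Model II satisfies (i)--(vii). Together with (\ref{val}) and (\ref{upper}), this proves (\ref{main}).

\subsection*{8.4. \it Inclusion of anisotropy in Model II}

Let $P$ be the pressure of Model II. For small $\theta>0$, insert
\begin{equation}
P_\theta=(1+\theta)P+\theta^2(3-x),\qquad T_\theta=P_\theta+\theta^3x
\end{equation}
in (\ref{y})--(\ref{H}). The surface stays at $X=3$, the anisotropy is $\Delta=C\theta^3x$, and $\dot P_\theta<\dot T_\theta<0$. All functions change by $O(\theta)$, together with their first two derivatives.

The following inequalities are strict on the closed interval $[0,3]$ when $\theta=0$, and therefore persist: $y>0$, $\dot D<0$, $|\dot D|<9D/8$, $D>P+2T$, $v_r^2<1$ and $dv_{r,t}^2/dx<0$. It remains to check the electric field, the pressure--density ratios and $\Gamma$.

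The quantity $\epsilon-x/(1+x)^2$ is linear in the pressures, so
\begin{equation}
\dot\epsilon_\theta=(1+\theta)\dot\epsilon+\theta\,\frac{x-1}{(1+x)^3}+O(\theta^2).
\end{equation}
For small $\theta$ this is positive on $[0,2]$ because of the first term, and on $[2,3]$ because of the second.

On $[0,5/2]$ the ratios decrease and $\Gamma>4/3$ by continuity. On $[5/2,3)$, each pressure is $(1+\theta)P$ plus a positive linear function whose logarithmic derivative is below $-3/2$ for small $\theta$. By (\ref{outer}), the same bound holds for $P_\theta$ and $T_\theta$. The ratios therefore decrease there too, and $\Gamma>4/3$ by (\ref{G}).

These anisotropic stars are thus well behaved, and $u\to57/79$ as $\theta\to0$.

\section*{9. Radially stable stars beyond the Kuchowicz potential}

We now show that the ceiling (\ref{upper}) is due to the choice of $e^\nu$. For $H=P=T=0$ and $f=\phi/(1+\phi)$, Eqs.~(\ref{y}) and (\ref{sys}) become
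\begin{equation}
y=(1-f)^2,\qquad \epsilon=\frac{f^2}{x},\qquad D=\frac{2(1-f)(f+2x\dot f)}{x}. \label{dust}
\end{equation}
We start from dust of constant density $D=6$. This is a known configuration, usually described by a Lane--Emden function \cite{gur}. Writing $f=xg$, its equation is
\begin{equation}
3g+2x\dot g=\frac3{1-xg},\qquad\mbox{or}\qquad g(x)=\frac32\int_0^1\frac{\sqrt a\,da}{1-f(ax)} .
\end{equation}
The power series solution has $g(0)=1$ and positive coefficients. It is majorized by the series solving $g=1/(1-xg)$, so it converges near the center. The solution continues as long as $f<1$. While $\dot f>0$, the integral form gives $\dot g>0$, and then $\dot f=g+x\dot g\ge1$. Thus $f$ and $g$ have positive derivatives throughout, and $f$ tends to $1$ at some $x_*\le1$.

{\it Model III.} Fix $0<X<x_*$ and $0\le\alpha<1$. Put $\chi=f/(1-f)$ and $n=\chi(X)-\chi$. For small $\kappa>0$, prescribe
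\begin{equation}
\phi=\frac{(1+\kappa)f}{1-(1+\kappa)f},\qquad P=\kappa^2(n+n^2),\qquad T=P+\alpha\kappa^2\chi .
\end{equation}
Equations (\ref{y})--(\ref{H}) define an exact solution with $H=O(\kappa^2)$. By (\ref{dust}), applied to $(1+\kappa)f$,
\begin{equation}
D=6(1+\kappa)-6\kappa\chi+O(\kappa^2),\qquad \epsilon=xg^2+O(\kappa),\qquad\epsilon(0)=0 .
\end{equation}
These estimates hold with two derivatives on $[0,X]$. Since $\dot\chi>0$ there, we obtain, with one derivative,
\begin{equation}
v_r^2=\frac\kappa6(1+2n)+O(\kappa^2),\qquad v_t^2=\frac\kappa6(1-\alpha+2n)+O(\kappa^2).
\end{equation}
For small $\kappa$, conditions (i)--(iv) and (vii) follow, and the sound speeds and redshift decrease outward. Moreover $|\dot D|/D=O(\kappa)$, while $|\dot P|/P$ and $|\dot T|/T$ have positive lower bounds independent of $\kappa$. This gives the rest of (v), and (vi).

By (\ref{u}), $u\to f(X)$ as $\kappa\to0$. All the estimates are uniform for $X$ in compact subintervals of $(0,x_*)$. By continuity in $X$, every value $0<u<1$ is attained by a well behaved star.

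{\it Radial pulsations.} For $\alpha=0$ we can test dynamical stability without any assumption on the response of the anisotropy. We use the pulsation equation of a charged perfect fluid \cite{gla}, in the form of Eqs.~(35)--(42) of \cite{mlz}. Let the radial displacement be $r^{-2}e^{\nu/2}\zeta(r)e^{i\omega t}$, and put $N=e^{(\lambda+3\nu)/2}$. After use of (\ref{tov}), the equation reads
\begin{equation}
\Big(\frac{N\Gamma p}{r^2}\zeta'\Big)'-\frac{N}{r^2}\Big[\frac{4p'}r+(\rho+p)\Big(e^\lambda(8\pi p+E^2)-\frac{\nu'^2}4\Big)\Big]\zeta
+\omega^2\frac{(\rho+p)e^{(3\lambda+\nu)/2}}{r^2}\zeta=0,
\end{equation}
with $\zeta=O(r^3)$ at the center and $\zeta'(r_b)=0$. We take $\Gamma$ to be the equilibrium index in (vi), so no extra stiffness is introduced.

Multiply by $\zeta$ and integrate. Equations (\ref{y}) and (\ref{sys}) give $P+\epsilon-y\phi^2/x=2P-H$, so $\omega^2$ has the sign of
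\begin{equation}
\int_0^{r_b}\frac N{r^2}\Big\{(D+P)v_r^2\,\zeta'^2+C\Big[8\dot P+\frac{(D+P)(2P-H)}{y}\Big]\zeta^2\Big\}dr . \label{form}
\end{equation}
For small $\kappa$ we have $(D+P)v_r^2\ge\kappa/2$, while the square bracket is $O(\kappa^2)$. The weight $N$ lies between positive bounds independent of $\kappa$. By the Cauchy--Schwarz inequality, $\zeta(r)^2\le\frac13r^3\int_0^{r_b}\zeta'^2r^{-2}dr$, and so
\begin{equation}
C\int_0^{r_b}\frac{\zeta^2}{r^2}\,dr\le\frac X6\int_0^{r_b}\frac{\zeta'^2}{r^2}\,dr .
\end{equation}
Hence, once $\kappa$ is small, (\ref{form}) is positive for all $\zeta\ne0$, and every radial mode has $\omega^2>0$. This estimate is also uniform on compact intervals of $X$. Well behaved and radially stable stars therefore exist at every compactness $0<u<1$.

\section*{10. Results and Discussions}

Table~\ref{tab} compares our results with those of \cite{src}. Model I alone extends the earlier ranges of $X$ and $u$, and passes the Buchdahl value $4/9$. Model II raises $X$ by a factor of five and more than doubles $u$. By (\ref{upper}), no other choice of charge and anisotropy can exceed its compactness by as much as $7\%$.

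\begin{table}[h]
\caption{Ranges of $X$ and $u=M/r_b$. The first row is as reported in \cite{src}; the other rows are proved above.}
\label{tab}
\begin{tabular}{lllll}
\hline
Solution & Potential & Conditions & $X$ & $u$\\
\hline
Singh et al. & Kuchowicz~~ & see \cite{src} & $X\le0.6$ & $u\le0.338$\\
Model I & Kuchowicz & (i)--(vii) & every $X\le1$ & every $u<1/2$\\
Model II & Kuchowicz & (i)--(vii) & $X=3$ & $u=57/79$\\
Upper bound~~ & Kuchowicz & (i)--(vii) & $X<4$ & $u<116/151$\\
Model I & Kuchowicz & (i)--(vi) & every $X>0$~~ & every $u<1$\\
Model III & Sec.~9 & (i)--(vii), radially stable for $\alpha=0$~~ & & every $u<1$\\
\hline
\end{tabular}
\end{table}

For the surface density $\rho_b=2\times10^{14}$ g/cc, Eq.~(\ref{val}) gives $r_b\simeq13.5$ km and $M\simeq6.6M_\odot$. The largest mass tabulated in \cite{src} at this density is $3.11M_\odot$. The price is a nearly extremal charge, $Q/M\simeq0.99$. Such stars show what the usual acceptability conditions allow, and are not proposed as models of observed pulsars.

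Some questions remain open. We have not found the exact value of $u_*$ within (\ref{main}), nor shown that well behaved Kuchowicz stars fill the whole interval from $1/2$ to $57/79$. For Models I and II we have proved the cracking and adiabatic index criteria, which do not by themselves imply dynamical stability. We have not applied the test $dM/d\rho_c>0$ used in \cite{src}, because it presupposes a sequence of stars with a common equation of state. Dynamical stability is proved only for radial modes of the isotropic Model III.

\section*{11. Conclusion}

The limiting compactness of well behaved charged anisotropic Kuchowicz stars lies between $57/79$ and $116/151$. This ceiling results from requiring the Kuchowicz potential and an increasing electric intensity together. If either requirement is dropped, the remaining conditions allow the full range $0<M/r_b<1$.

\end{document}
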